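\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\gs}{\mathsf{g}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\begin{document}

\title[Realizing Tor Algebra Classes from One Linkage Formula]{Realizing Tor Algebra Classes of Grade 3 Perfect Ideals\\ from One Linkage Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplication on $\Tor^R_\bullet(R/I,\Bbbk)$ sorts the grade $3$ perfect ideals $I$ of a regular local ring $(R,\fm,\Bbbk)$ into five classes. Hardesty determined the Betti numbers with which the classes $\mathbf{T}$ and $\mathbf{B}$ and the boundary classes $\mathbf{H}(p,q)$ occur. We give a short proof of this theorem. It rests on one formula, which describes how the ranks of multiplication by a single element change under linkage.
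\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,\Bbbk)$ be a regular local ring of dimension at least $3$, and let $I\subset R$ be a perfect ideal of grade $3$. The minimal free resolution of $R/I$ has the shape
\[
0\longrightarrow R^n\longrightarrow R^{m+n-1}\longrightarrow R^m\longrightarrow R,
\]
and the pair $(m,n)$ is called the \emph{format} of $I$. By work of Weyman \cite{Weyman} and of Avramov, Kustin, and Miller \cite{AKM}, the algebra $A=\Tor^R_\bullet(R/I,\Bbbk)$ belongs to one of the classes $\mathbf{C}(3)$, $\mathbf{T}$, $\mathbf{B}$, $\mathbf{G}(r)$, and $\mathbf{H}(p,q)$. Avramov's \emph{realizability question} \cite[Question 3.8]{Avramov12} asks, in this setting, which classes occur in which formats.

Many combinations were excluded by Avramov \cite{Avramov81,Avramov12}, Brown \cite{Brown}, S\'anchez \cite{Sanchez}, and Christensen, Veliche, and Weyman \cite{CVW20}. The remaining ones are called \emph{permissible}. Hardesty \cite{Hardesty} realized class $\mathbf{T}$, class $\mathbf{B}$, and the \emph{boundary classes} $\mathbf{H}(n-1,q)$ and $\mathbf{H}(p,m-4)$ in all permissible formats. That proof derives twelve linkage rules from the multiplication that \cite{AKM} puts on the resolution of a linked ideal. It then treats $\mathbf{T}$ through six infinite families, some seeded by examples from the literature, and $\mathbf{H}$ through nine base families and an induction in four parts.

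We also use linkage, but we follow a single element $e\in A_1$ and record only the ranks of multiplication by $e$ on $A_1$ and $A_2$. This saves work in two ways. First, these ranks can be found without a multiplication on the resolution of the linked ideal: its module structure over a Koszul complex is enough, and gives one formula for all the links we need. Second, the class $\mathbf{H}$ construction becomes a single recursion, in which the classes of the intermediate ideals are never determined. Every example is built from a complete intersection, with no condition on $\Bbbk$.

The closest antecedent of the formula is the computation in \cite[Section 1]{AKM}, on which \cite[Section 3]{CVW20} and \cite{Hardesty} also rely. The formula isolates the products there that have a Koszul factor. Mapping cones were treated as DG modules over Koszul complexes by Herzog and Takayama \cite{HT}, and Tor was studied as a module over an exterior algebra by Eisenbud, Peeva, and Schreyer \cite{EPS}. The recursion also yields all permissible classes $\mathbf{H}(p,q)$ off the boundary with $p\geq3$ or $q\geq2$. Classes off the boundary were studied earlier, by computer experiments combined with linkage, in \cite{CGH}.

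Section 2 recalls the classification, states the linkage formula, and draws its first consequences. Sections 3, 4, and 5 prove Hardesty's results for $\mathbf{T}$, $\mathbf{B}$, and $\mathbf{H}$. The formula is proved in the Appendix.

\section{Background and Main Results}

From now on, \emph{ideal} means perfect ideal of grade $3$ in $R$, and dimensions of vector spaces are taken over $\Bbbk$. We do not assume $I\subseteq\fm^2$, but the ideals in Theorems \ref{thm:T}, \ref{thm:B}, and \ref{thm:H} have this property; see Remark \ref{rmk:square}.

\begin{chunk}\label{classification}
By \cite[Theorem 2.1]{AKM}, see also \cite[2.1]{CVW20}, there are bases $\{\ee_i\}$, $\{\ff_i\}$, $\{\gs_i\}$ of $A_1$, $A_2$, $A_3$ whose nonzero products are, up to graded-commutativity, those in one row of this table:
\[
\begin{array}{rll}
\mathbf{C}(3): & \ee_1\ee_2=\ff_3,\ \ee_2\ee_3=\ff_1,\ \ee_3\ee_1=\ff_2 & \ee_i\ff_i=\gs_1\ \ (i\leq3)\\
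\mathbf{T}: & \ee_1\ee_2=\ff_3,\ \ee_2\ee_3=\ff_1,\ \ee_3\ee_1=\ff_2 & \\
\mathbf{B}: & \ee_1\ee_2=\ff_3 & \ee_i\ff_i=\gs_1\ \ (i\leq2)\\
\mathbf{G}(r),\ r\geq2: & & \ee_i\ff_i=\gs_1\ \ (i\leq r)\\
\mathbf{H}(p,q): & \ee_{p+1}\ee_i=\ff_i\ \ (i\leq p) & \ee_{p+1}\ff_{p+i}=\gs_i\ \ (i\leq q).
\end{array}
\]
One always has $m\geq3$. Class $\mathbf{C}(3)$ occurs exactly when $m=3$, that is, for complete intersections, and then $n=1$. If $n=1$, then $m$ is odd \cite{Watanabe}, \cite[Corollary 2.2]{BE}.
\end{chunk}

\begin{chunk}\label{ranks}
For $e\in A_1$, possibly zero, set
\[
p_e=\dim eA_1,\qquad q_e=\dim eA_2,\qquad \rho(e)=(p_e,q_e).
\]
In class $\mathbf{H}(p,q)$, let $W\subset A_1$ be the hyperplane spanned by the $\ee_i$ with $i\neq p+1$. In the other classes, let $W$ be spanned by the $\ee_i$ that occur in no nonzero product. In every class $W^2=0=WA_2$, and \ref{classification} gives the following values of $\rho(e)$:
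\begin{equation}\label{eq:rho}
\begin{array}{c|ccccc}
 & \mathbf{C}(3) & \mathbf{T} & \mathbf{B} & \mathbf{G}(r) & \mathbf{H}(p,q)\\ \hline
e\notin W & (2,1) & (2,0) & (1,1) & (0,1) & (p,q)\\
e\in W & (0,0) & (0,0) & (0,0) & (0,0) & (0,0)\text{ or }(1,0)
\end{array}
\end{equation}
\end{chunk}

\begin{lemma}\label{lem:table}
Let $I$ be an ideal with Tor algebra $A$.
\begin{enumerate}[label=(\alph*)]
\item If a linear map $\Bbbk^2\to A_1$ sends all nonzero vectors to elements with $\rho=(2,0)$, then $I$ is of class $\mathbf{T}$. If it sends them all to elements with $\rho=(1,1)$, then $I$ is of class $\mathbf{B}$.
\item If $p_e\geq1$, then the space $N=\{y\in A_1\mid ey=0\}$ satisfies $N^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:rho}, only class $\mathbf{H}$ has to be excluded. In that class some nonzero vector is sent into the hyperplane $W$, where $\rho$ is $(0,0)$ or $(1,0)$.

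(b) It is enough to show $N\subseteq\Bbbk e+W$, since then $N=\Bbbk e+(N\cap W)$, and $eN=0=W^2$. Class $\mathbf{G}$ does not occur, as $p_e\geq1$. In classes $\mathbf{C}(3)$, $\mathbf{T}$, and $\mathbf{B}$ the inclusion holds because $e\notin W$ and multiplication embeds $\bigwedge^2(A_1/W)$ in $A_2$. In class $\mathbf{H}$, either $e\notin W$ and $\Bbbk e+W=A_1$, or $e\in W$ and $W\subseteq N\neq A_1$, so that $N=W$.
\end{proof}

An ideal $J$ is \emph{directly linked} to $I$ if $J=(x_1,x_2,x_3):I$ for a regular sequence $x_1,x_2,x_3$ in $I$. The next result, proved in the Appendix, is our only tool for constructing ideals.

\begin{theorem}\label{thm:link}
Let $I$ have format $(m,n)$. Let $\phi\colon\Bbbk^3\to A_1$ be a linear map whose image $V$ satisfies $V^3=0$. Then $I$ is directly linked to an ideal $J$ of format
\[
(n+3-\dim V^2,\ m-\dim V).
\]
Moreover, with $A'=\Tor^R_\bullet(R/J,\Bbbk)$, there is a linear map $\phi'\colon\Bbbk^3\to A'_1$ such that, for every nonzero $u\in\Bbbk^3$, the elements $e=\phi(u)$ and $e'=\phi'(u)$ satisfy
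\begin{equation}\label{eq:link}
p_{e'}=q_e+2-\dim V/\Bbbk e\qquad\text{and}\qquad q_{e'}=\dim\,(eA_1+V^2)/V^2.
\end{equation}
\end{theorem}

We say that $J$ is obtained by \emph{linking along $V$}. Several of the special cases below are known; compare \cite[Theorems 2.2--2.4]{Hardesty} and \cite[Proposition 3.1]{CVW20}. A dash means that we make no claim about the class.

\begin{corollary}\label{cor:links}
Linking an ideal $I$ of format $(m,n)$ along $V$ gives an ideal $J$ as follows:
\[
\begin{array}{rcccc}
 & \text{class of }I & V & \text{class of }J & \text{format of }J\\
\text{(i)} & \text{any} & 0 & \mathbf{T} & (n+3,m)\\
\text{(ii)} & \text{any} & \langle\ee_1\rangle & - & (n+3,m-1)\\
\text{(iii)} & \mathbf{T} & \langle\ee_1,\ee_2\rangle & \mathbf{B} & (n+2,m-2)\\
\text{(iv)} & \mathbf{B} & \langle\ee_1,\ee_2\rangle & \mathbf{T} & (n+2,m-2)\\
\text{(v)} & \mathbf{G}(r) & \langle\ee_1,\ee_2\rangle & \mathbf{T} & (n+3,m-2)\\
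\text{(vi)} & \mathbf{T} & \langle\ee_1,\ee_2,\ee_4\rangle & - & (n+2,m-3)\\
\text{(vii)} & \mathbf{T} & \langle\ee_1,\ee_2,\ee_3\rangle & - & (n,m-3)
\end{array}
\]
\end{corollary}

\begin{proof}
The element $\ee_4$ in (vi) exists because $m\geq4$ in class $\mathbf{T}$. In each row $V^3=0$, and $\dim V^2$ is read from \ref{classification}. This gives the formats.

The classes follow from Lemma \ref{lem:table}(a). In (i), formula \eqref{eq:link} gives $\rho(e')=(2,0)$ for all $u\neq0$. In (iii)--(v), let $u$ run through the nonzero vectors of a plane that $\phi$ maps onto $V$. Then $e\notin W$ and $\dim V/\Bbbk e=1$. In (iii) and (iv) the space $V^2$ is a line in $eA_1$, so $\rho(e')=(q_e+1,p_e-1)$; this rule interchanges $(2,0)$ and $(1,1)$. In (v) one has $A_1^2=0$ and $q_e=1$, so $\rho(e')=(2,0)$.
\end{proof}

We next determine which formats occur at all. This is known, see \cite[Sections 2 and 3]{CVW19} for a similar use of linkage, but the proof is short.

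\begin{lemma}\label{lem:formats}
There is an ideal of format $(m,n)$ if and only if either $m\geq3$ is odd and $n=1$, or $m\geq4$ and $n\geq2$.
\end{lemma}

\begin{proof}
Necessity was recalled in \ref{classification}. For the converse, apply Corollary \ref{cor:links}(i) and then either (vi) or (iii). If $(m,n)$ occurs, this shows that $(m+2,n)$ and $(m+2,n+1)$ occur.

Starting from a complete intersection, we thus get $(5,2)$ and $(m,1)$ for all odd $m\geq3$. Parts (i) and (ii) of the corollary turn $(m,1)$ into $(4,m)$ and $(4,m-1)$, so $(4,n)$ occurs for all $n\geq2$. Adding $2$ repeatedly to the first entry of $(4,2)$ and $(5,2)$ gives $(m,2)$ for all $m\geq4$, and (ii) turns these into $(5,n)$ for all $n\geq3$. Every remaining format arises from some $(4,n)$ or $(5,n)$ by adding $2$ repeatedly to the first entry.
\end{proof}

\section{Class $\mathbf{T}$}

The following is \cite[Theorem 3.2]{Hardesty}. The restrictions on the format go back to \cite{Avramov81,Brown,Sanchez}.

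\begin{theorem}\label{thm:T}
Class $\mathbf{T}$ occurs in format $(m,n)$ if and only if
\begin{enumerate}[label=\roman*.]
\item $m=4$ and $n\geq3$ is odd, or
\item $m\geq5$ and $n\geq4$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:links}(i) and (vii), class $\mathbf{T}$ occurs in format $(m,n)$ if and only if some ideal has format $(n,m-3)$. Now apply Lemma \ref{lem:formats}.
\end{proof}

\section{Class $\mathbf{B}$}

The following is \cite[Theorem 4.1]{Hardesty}. The case $n=2$ is due to Brown \cite{Brown}, and the restriction for $m=5$ is in \cite[Theorem 4.5]{CVW20}.

\begin{theorem}\label{thm:B}
Class $\mathbf{B}$ occurs in format $(m,n)$ if and only if
\begin{enumerate}[label=\roman*.]
\item $m\geq5$ is odd and $n=2$, or
\item $m\geq6$ and $n\geq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:links}(iii) and (iv), class $\mathbf{B}$ occurs in format $(m,n)$ if and only if class $\mathbf{T}$ occurs in format $(n+2,m-2)$. Now apply Theorem \ref{thm:T}.
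\end{proof}

\section{Class $\mathbf{H}$}

Call a tuple $(m,n,p,q)$ of nonnegative integers \emph{admissible} if $p\leq m-1$ and $q\leq n$, and the two numbers
\[
\alpha=n-1-p\qquad\text{and}\qquad\beta=m-4-q
\]
are nonnegative and, in case one of them is zero, both even. An admissible tuple is \emph{on the boundary} if $\alpha=0$ or $\beta=0$. The next remark explains the definition; it is not used in the constructions.

\begin{remark}\label{rmk:permissible}
Let $I$ have class $\mathbf{H}(p,q)$ and format $(m,n)$. By \cite[Theorem 1.1]{CVW20}, either $p=m-1=n+1$ and $q=n$, which is the case of hypersurface sections, or $(m,n,p,q)$ is admissible. For $m\geq5$ and $n\geq3$ the permissible boundary classes are those given by admissible tuples on the boundary:
\[
\begin{array}{ll}
\mathbf{H}(n-1,q) & \text{with } n\leq m,\quad q\leq\min\{m-4,n\},\quad q\equiv m \pmod 2,\\
\mathbf{H}(p,m-4) & \text{with } m-4\leq n,\quad p\leq\min\{m-1,n-1\},\quad p\equiv n-1 \pmod 2.
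\end{array}
\]
The first inequality in each line is forced by the multiplication table. It is left implicit in the statement of \cite[Theorem 5.2]{Hardesty} and imposed in its proof. If $m=4$ or $n=2$, the only permissible boundary classes are $\mathbf{H}(3,0)$ in format $(4,n)$ with $n\geq4$ even and $\mathbf{H}(1,2)$ in format $(m,2)$ with $m\geq6$ even; see \cite[Theorem 4.1 and Proposition 4.4]{CVW20}.
\end{remark}

We first realize each admissible tuple by an element, without regard to the class of the ideal.

\begin{proposition}\label{prp:element}
For every admissible tuple $(m,n,p,q)$ there are an ideal $I$ and an element $e\in A_1$ with
\[
\dim A_1/\Bbbk e=m-1,\qquad \dim A_3=n,\qquad \rho(e)=(p,q).
\]
\end{proposition}

\begin{proof}
Suppose first that $p=q=0$. If $m=4$ and $n>1$, then $n$ is odd. Take an ideal of class $\mathbf{T}$ and format $(4,n)$ from Theorem \ref{thm:T}, and let $e=\ee_4$. Otherwise, either $n=1$ and $m\geq4$ is even, or $n\geq2$ and $m\geq5$. Take an ideal of format $(m-1,n)$ from Lemma \ref{lem:formats}, and let $e=0$.

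Now let $(p,q)\neq(0,0)$. Set $i=\max\{2-p,0\}$, and define the \emph{predecessor} of $(m,n,p,q)$ to be
\[
(n+1+i,\ m-3,\ q,\ p-2+i).
\]
It is admissible: the numbers $\alpha$ and $\beta$ are interchanged, $q\leq n+i$, and $p-2+i=\max\{p-2,0\}\leq m-3$. Passing to the predecessor twice replaces $(p,q)$ by $(\max\{p-2,0\},\max\{q-2,0\})$, so $(0,0)$ is reached in finitely many steps. By induction on the number of steps, there are $I$ and $e$ with
\[
\dim A_1/\Bbbk e=n+i,\qquad \dim A_3=m-3,\qquad \rho(e)=(q,p-2+i).
\]

Multiplication by $e$ maps $A_1/\Bbbk e$ to $A_2$ with rank $q\leq n$, so its kernel has dimension at least $i$. Choose a subspace $V\subseteq A_1$ with $e\in V$, $eV=0$, and $\dim V/\Bbbk e=i$. Then $V^2=0$. This is clear if $i\leq1$. If $i=2$, then $p=0$, so $p_e=q\geq1$ and Lemma \ref{lem:table}(b) applies.

Link along $V$, using a surjection $\phi\colon\Bbbk^3\to V$ that sends the first basis vector to $e$. Theorem \ref{thm:link} gives an ideal of format $(\dim A_3+3,\dim A_1/V)=(m,n)$ and an element $e'$ with
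\[
\rho(e')=(q_e+2-i,\ p_e)=(p,q).
\]
Since $(p,q)\neq(0,0)$, one has $e'\neq0$, and so $\dim A'_1/\Bbbk e'=m-1$.
\end{proof}

For example, the tuple $(8,6,5,0)$ is reached through
\[
(4,5,0,0)\to(8,2,1,0)\to(5,5,0,1)\to(8,4,3,0)\to(7,5,0,3)\to(8,6,5,0).
\]
Class $\mathbf{H}(1,0)$ does not occur in format $(8,2)$, so this chain is available only because we follow elements.

\begin{theorem}\label{thm:H}
Let $(m,n,p,q)$ be admissible. There is an ideal of class $\mathbf{H}(p,q)$ and format $(m,n)$ if
\begin{enumerate}[label=\roman*.]
\item the tuple is on the boundary, $m\geq5$, and $n\geq3$, or
\item $p\geq3$ or $q\geq2$.
\end{enumerate}
In particular, every permissible boundary class is realized.
\end{theorem}

\begin{proof}
In case i one has $p=n-1\geq2$ or $q=m-4\geq1$. So in both cases $(p,q)$ is neither $(0,0)$ nor $(1,0)$. Take $I$ and $e$ from Proposition \ref{prp:element}. Then $e\neq0$, so $I$ has format $(m,n)$. If $I$ is of class $\mathbf{H}$, then \eqref{eq:rho} shows that it is of class $\mathbf{H}(p,q)$.

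It remains to exclude the other classes. In case ii, table \eqref{eq:rho} does this at once. In case i, class $\mathbf{C}(3)$ is excluded by $m\geq5$, and \eqref{eq:rho} leaves the following possibilities.
\begin{itemize}
\item Class $\mathbf{T}$, with $(p,q)=(2,0)$. Here $q\neq m-4$, so $n=p+1=3$. As $m\geq5$, this contradicts Theorem \ref{thm:T}.
\item Class $\mathbf{B}$ or $\mathbf{G}$, with $p\leq1$ and $q=1$. Here $p\neq n-1$, so $m=q+4=5$. As $n\geq3$, class $\mathbf{B}$ contradicts Theorem \ref{thm:B}. In class $\mathbf{G}$, Corollary \ref{cor:links}(v) gives an ideal of class $\mathbf{T}$ and format $(n+3,3)$, contradicting Theorem \ref{thm:T}.
\end{itemize}

Finally, case i covers the boundary classes of Remark \ref{rmk:permissible} with $m\geq5$ and $n\geq3$. The others correspond to the admissible tuples $(4,n,3,0)$ with $n\geq4$ even and $(m,2,1,2)$ with $m\geq6$ even, which fall under case ii. This recovers \cite[Theorem 5.2 and Proposition 5.3]{Hardesty}.
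\end{proof}

\begin{remark}\label{rmk:square}
The ideals in Theorems \ref{thm:T}, \ref{thm:B}, and \ref{thm:H} lie in $\fm^2$. Indeed, suppose $x\in I\setminus\fm^2$, and compute $A$ as the Koszul homology of $R/I$ on a regular system of parameters that starts with $x$. This gives $A\cong\bigwedge(\Bbbk e)\otimes_\Bbbk\Tor_\bullet^{R/(x)}(R/I,\Bbbk)$ for some $e\in A_1$. The second factor has dimensions $1,n+1,n$, so $p_e=n+1$. But \eqref{eq:rho} shows that $p_e\leq n$ for every $e$ in the classes and formats of those theorems.
\end{remark}

\appendix
\section{Proof of the Linkage Formula}

For a complex $X$ of $R$-modules, set $X^\vee=\Sigma^3\Hom_R(X,R)$, so that $X^\vee_j$ is the dual of $X_{3-j}$. For graded vector spaces we use the same notation, with duals taken over $\Bbbk$.

\begin{chunk}\label{facts}
Let $F$ be the minimal free resolution of $R/I$. We use three standard facts.
\begin{enumerate}
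\item If an ideal $\mathfrak{a}$ of $R$, of any grade, lies in none of the primes $P_1,\dots,P_s$, then every coset $y+\mathfrak{a}$ has an element outside all of them \cite[Theorem 124]{Kaplansky}, \cite[Lemma 2.1]{CVW19}.
\item The complex $F$ is an associative graded-commutative DG algebra in which elements of odd degree square to zero \cite[Section 1]{BE}. It induces the product on $A=F\otimes\Bbbk$.
\item Let $K$ be the Koszul complex on a regular sequence $x_1,x_2,x_3$ in $I$ that does not generate $I$, and let $\Phi\colon K\to F$ lift the identity of $R$. Then $J=(x_1,x_2,x_3):I$ is perfect of grade $3$, and the mapping cone of $\Phi^\vee\colon F^\vee\to K^\vee$ is a free resolution of $R/J$ \cite[Proposition 2.6]{PS}, \cite[Proposition 1.6]{AKM}.
\end{enumerate}
\end{chunk}

\begin{chunk}\textbf{Proof of Theorem \ref{thm:link}.}
\emph{The link.} Let $u_1,u_2,u_3$ be the standard basis of $\Bbbk^3$, and identify $A_1$ with $I/\fm I$. Since $\fm I$ has grade $3$, it lies in no associated prime of a quotient of $R$ by a regular sequence of length at most $2$. By \ref{facts}(1) we can therefore choose, one element at a time, a regular sequence $x_1,x_2,x_3$ in $I$ such that $x_j$ represents $\phi(u_j)$.

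Let $K$ be the Koszul complex on this sequence. By \ref{facts}(2), lifting the $x_j$ to $F_1$ defines a morphism of DG algebras $\Phi\colon K\to F$. Set $E=K\otimes\Bbbk=\bigwedge\Bbbk^3$. The algebra map $\Phi\otimes\Bbbk\colon E\to A$ extends $\phi$, and we denote it by $\phi$ as well. Its image is $\Bbbk\oplus V\oplus V^2$, since $V^3=0$. In particular $\phi$ is not an isomorphism, so the $x_j$ do not generate $I$. By \ref{facts}(3), the cone $D$ of $\Phi^\vee$ resolves $R/J$, where $J=(x_1,x_2,x_3):I$.

\emph{The module structure.} The map $\Phi$ is a morphism of DG $K$-modules, and hence so is $\Phi^\vee$. Thus $D$ is a DG $K$-module whose underlying graded $K$-module is $K^\vee\oplus\Sigma F^\vee$. Let $Y$ be the Koszul complex that resolves $\Bbbk$. The augmentations give quasi-isomorphisms of DG modules over $K\otimes Y$,
\[
D\otimes\Bbbk\longleftarrow D\otimes Y\longrightarrow R/J\otimes Y.
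\]
The homology of $K\otimes Y$ is $E$, and that of $R/J\otimes Y$ is $A'$. So $A'\cong \mathrm{H}(D\otimes\Bbbk)$ as graded $E$-modules, where $E$ acts on $A'$ through the algebra map $\phi'\colon E\to A'$ induced by $K\to R/J$.

Both $K\otimes\Bbbk$ and $F\otimes\Bbbk$ have zero differential. Hence $D\otimes\Bbbk$ is the $E$-module $E^\vee\oplus\Sigma A^\vee$, with a differential that vanishes on the first summand and maps the second into the first by $\phi^\vee$. Its homology is $\coker\phi^\vee\oplus\Sigma\ker\phi^\vee$. We obtain an isomorphism of graded $E$-modules
\begin{equation}\label{eq:split}
A'\cong(\ker\phi)^\vee\oplus\Sigma(\coker\phi)^\vee.
\end{equation}
Thus $A'_j$ is dual to $(\ker\phi)_{3-j}\oplus(\coker\phi)_{4-j}$. Up to a sign on each summand, multiplication by $e'=\phi'(u)$ is the transpose of multiplication by $u$.

\emph{The ranks.} The spaces $A'_3$, $A'_2$, $A'_1$ are dual, respectively, to the three columns of the diagram
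\[
\begin{array}{ccccc}
0 & \longrightarrow & (\ker\phi)_1 & \xrightarrow{\ u\ } & (\ker\phi)_2\\
\oplus & & \oplus & & \oplus\\
A_1/V & \xrightarrow{\ e\ } & A_2/V^2 & \xrightarrow{\ e\ } & A_3.
\end{array}
\]
The outer columns have dimensions $m-\dim V$ and $3-\dim V^2+n$, which gives the format of $J$. The number $q_{e'}$ is the rank of the map from the first column to the second, namely $\dim\,(eA_1+V^2)/V^2$.

The number $p_{e'}$ is the sum of the ranks of the two maps from the second column to the third. The lower one has rank $q_e$. Since $u\neq0$, the kernel of multiplication by $u$ on $E_1$ is $\Bbbk u$. So the upper map has the same rank as the dimension of $((\ker\phi)_1+\Bbbk u)/\Bbbk u$. This space is the kernel of the surjection $E_1/\Bbbk u\to V/\Bbbk e$, and its dimension is $2-\dim V/\Bbbk e$. This proves \eqref{eq:link}. \qed
\end{chunk}

\end{document}
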